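\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Certifiable Partition Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is a \emph{partition expander} if, under every coloring of its vertices with $K$ colors, a random edge looks like a random pair of vertices. Random graphs of degree $O(\log K)$ have this property, and Gavinsky and Pudl\'ak asked for explicit ones. We determine how close to this goal one can get with a sum-of-squares proof of correctness. Such proofs cover eigenvalue bounds, exhaustive search over gadgets, and their combinations.

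The threshold is degree $\Theta(\log^2K/\log\log K)$. We construct graphs of this degree whose proofs have level independent of the number $N$ of vertices. For \emph{every} graph whose degree is smaller by a constant factor, the level must grow linearly with $N$. Moreover, once $\log K\ge C\sqrt{\log N}$, either the degree or the level must be $K^{\Omega(1)}$.

The method also explains the $\sqrt n$ barrier for three-party simultaneous protocols with short pointers. For no function can sum-of-squares, or polynomial calculus over any field, prove a lower bound of $k\ge C\sqrt n$ bits at level $2^{o(k)}$. This is tight up to the constant $C$ for sum-of-squares.
\end{abstract}

\section{Introduction}

An expander spreads its edges evenly between every two large sets of vertices. Gavinsky and Pudl\'ak~\cite{GP14} discovered that the degree can be exponentially smaller if this is asked only of most pairs of blocks of a partition.

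\begin{definition}[Partition expanders~\cite{GP14}]
Let $G=(V,E)$ be a graph, each edge being taken in both directions. For a coloring $c:V\to[K]$ and a test $S:[K]^2\to\{0,1\}$, put
\[
\nu_G=\E_{(u,v)\in E}S(c(u),c(v)),\qquad
\nu=\E_{(u,v)\in V^2}S(c(u),c(v)),\qquad
\Delta=\nu_G-\nu .
\]
We call $G$ a \emph{$(K,\delta)$-partition expander} if $\Delta\le\delta$ for all $c$ and $S$.
\end{definition}

The edges of such a graph form a pseudo-random generator against simultaneous protocols with messages of $\log K$ bits. For constant $\delta$, a random regular graph of degree $O(\log K)$ is a partition expander. Eigenvalue bounds give explicit graphs of degree $O(K)$, and we know of no better published construction. The main problem left in~\cite{GP14} is to construct \emph{good} partition expanders, those of degree $O(\log K)$. The zig-zag product is suggested there as a possible tool.

An explicit construction has to come with a proof, so we ask which graphs can be \emph{proved} to be partition expanders. Regard the values $c(v)$ and $S(a,b)$ as variables. A function has \emph{degree} at most $D$ if it is a sum of functions that each depend on at most $D$ variables. For example, $\Delta$ has degree at most $3$. Let $\Sigma_D$ be the set of sums of squares of real functions of degree at most $D$.

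\begin{definition}[Certificates]
A \emph{$(K,\delta)$-certificate of level $D$} for $G$ is an identity
\[
-1=\sigma_0+\sigma_1\cdot(\Delta-\delta),\qquad \sigma_0,\sigma_1\in\Sigma_D,
\]
that holds for all values of the variables.
\end{definition}

This is the sum-of-squares (SoS) proof system: a refutation of $\Delta\ge\delta$ of degree $D$ in the usual Boolean indicator variables is a certificate of level at most $D$. A certificate proves that $\Delta<\delta$ always. Conversely, if this inequality is true, then it has a certificate of level $|V|+K^2$. Low levels already accommodate eigenvalue bounds, the Cauchy-Schwarz inequality, and \emph{any} true statement about a small gadget (Lemma~\ref{l_rules}).

\subsection{Our results}

We show that the least degree of a certifiable partition expander is
\[
\Theta\left(\frac{\log^2K}{\log\log K}\right).
\]

In Section~\ref{s_con} we prove the upper bound. We construct graphs of this degree with certificates whose level does not depend on the number $N$ of vertices. The construction takes polynomial time as long as $\log K\le\sqrt{\log\log N}$.

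Sections~\ref{s_lin} and~\ref{s_low} contain our main results, two lower bounds that hold for \emph{every} graph of maximum degree $d\le(1-\delta)N$. First, if $d$ is below the threshold by a constant factor, then every certificate has level $\Omega(N/\sqrt d)$ (Theorem~\ref{t_deg}). So no good partition expander, however it is built, has a low-level certificate. Second, if $\log K\ge C(\sqrt{\log N}+\log d)$, then every certificate has level $\Omega(K^{1/4})$ (Theorem~\ref{t_col}). So for $K=N^{\Omega(1)}$, which is the range needed for the model separation in~\cite{GP14}, low-level certificates require degree $K^{\Omega(1)}$, just as eigenvalue bounds do.

In Section~\ref{s_cc} we consider three-party simultaneous protocols with one $n$-bit input and two short pointers. The best lower bounds known for explicit functions have been $\Omega(\sqrt n)$ since the 1990s~\cite{NW93,PRS97,BGKL03}. We show that SoS proves this bound at level $O(\sqrt n)$, and that improving it by a large constant factor requires level $2^{\Omega(\sqrt n)}$, whatever the function. The latter holds also for polynomial calculus over every field.

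We do not construct good partition expanders, and we do not exclude constructions whose proofs lie outside SoS.

\medskip
Proof complexity lower bounds that hold for every candidate object have several precedents. Razborov~\cite{Raz98} and Austrin and Risse~\cite{AR23} proved them for circuit lower bounds, and Lauria, Pudl\'ak, R\"odl and Thapen~\cite{LPRT17} for Ramsey graphs in resolution. A consequence of~\cite{AR23} for Karchmer-Wigderson games is noted in~\cite{DLS24}. Like Austrin and Risse, we substitute an expanding linear system into the statement and then apply the argument of Grigoriev~\cite{Gri01} and Schoenebeck~\cite{Sch08}. The difficulty in our setting is that the equations must sit on the edges of a given graph, which need not expand at all, and that we want the exact order of the number of bits per vertex.

Our construction places copies of a small gadget along an expander, as the zig-zag product~\cite{RVW02} and the tripartite line product~\cite{HMMP24} do. The factor $\log\log K$ has the same source as the $q\log q$ one-way lower bounds for disjointness of $q$-element sets and for the exists-equal problem~\cite{BGMW13,ST13}.

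\section{Notation and tools}

Logarithms are binary unless a base is shown. We write $N=|V|$ and $k=\log K$. The error $\delta\in(0,1)$ is fixed, and implicit constants may depend on it. In the lower bounds $G$ may have loops and parallel edges.

We write $f\preceq_D g$ for $g-f\in\Sigma_D$. We will often replace every variable by a function of at most one new variable. Such a substitution does not increase degrees.

\begin{lemma}\label{l_rules}
\begin{enumerate}
\item[(R1)] A nonnegative function of at most $D$ variables belongs to $\Sigma_D$.
\item[(R2)] $\Sigma_D$ is closed under nonnegative linear combinations, and $\Sigma_D\cdot\Sigma_{D'}\subseteq\Sigma_{D+D'}$.
\item[(R3)] A positive semidefinite quadratic form, evaluated at any number of functions of degree at most $D$, belongs to $\Sigma_D$.
\item[(R4)] Let $P_0,\dots,P_j$ be real polynomials in $m$ variables. Suppose that the set $\{P_1\ge0,\dots,P_j\ge0\}$ is compact and that $P_0>0$ on it. If $f=(f_1,\dots,f_m)$ consists of functions of degree at most $D$ and $P_1(f),\dots,P_j(f)\in\Sigma_D$, then $P_0(f)\in\Sigma_{D'}$, where $D'$ depends only on $D$ and the polynomials.
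\end{enumerate}
\end{lemma}

\begin{proof}
For (R1) take the square root, for (R2) multiply out, and for (R3) diagonalize the form. In (R4), Schm\"udgen's theorem~\cite{Sch91} says that $P_0=\sum_{J\subseteq[j]}s_J\prod_{i\in J}P_i$, where the $s_J$ are sums of squares of polynomials. Substitute $f$ and use (R2).
\end{proof}

We use four known results.

\begin{theorem}[{\cite[Section~3]{GP14}}]\label{t_GP}
There is a constant $C_0$ such that if $M\ge K^2$ is even and $C_0\eta^{-2}\log K\le r\le M^{1/3}$, then a simple $r$-regular $(K,\eta)$-partition expander on $M$ vertices exists.
\end{theorem}

\begin{theorem}[{\cite{GG81}, see also \cite[Section~8]{HLW06}}]\label{t_GG}
For every $t$ there are eight explicit affine permutations of $\mathbb Z_t^2$ whose averaging operator has norm at most $5\sqrt2/8<1$ on functions of mean zero.
\end{theorem}

\begin{theorem}[\cite{SS78}]\label{t_SS}
Two graphs on $M$ vertices, of maximum degrees $d_1$ and $d_2$ with $2d_1d_2<M$, have edge-disjoint copies on a common set of $M$ vertices.
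\end{theorem}

\begin{lemma}[Local Lemma, see~\cite{AS08}]\label{l_LLL}
Consider finitely many events $B_U$, each determined by a subset $U$ of a family of independent random variables. Suppose that there are $x_U\in[0,1)$ with
\[
\Pr[B_U]\le x_U\prod_{U'\ne U,\ U'\cap U\ne\emptyset}(1-x_{U'}).
\]
Then with positive probability none of the events occurs.
\end{lemma}

Finally, in a graph of maximum degree $d$, a vertex lies in at most $d^{2j}$ connected sets of size $j$. Indeed, each such set is determined by a walk around one of its spanning trees.

\section{Explicit graphs as partition expanders}\label{s_con}

We begin with the positive result.

\begin{theorem}\label{t_con}
For every sufficiently large $K$ there are $d=O(k^2/\log k)$, $M=2^{O(k^2/\log k)}$ and $D$ with the following property. For every $t\ge1$ there is a simple $d$-regular graph on $N=t^2M$ vertices that has a $(K,\delta)$-certificate of level $D$. After a precomputation that takes time $2^{M^{O(1)}}$, the neighbors of a vertex can be listed in time polynomial in $M$ and $\log N$.
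\end{theorem}

In particular, the whole graph is produced in time polynomial in $N$ if $k\le\sqrt{\log\log N}$.

Let us describe the graph. Put
\[
\eta=\delta/4,\qquad q=\left\lceil\frac{16k}{\eta\log k}\right\rceil,\qquad
r=\lceil C_0k/\eta^2\rceil,\qquad L=q^{1/4}.
\]
Let $W=\mathbb Z_t^2$. Taking all products of a suitable length in Theorem~\ref{t_GG}, we get permutations $\gamma_1,\dots,\gamma_B$ of $W$ such that the operator
\[
(Af)(v)=\E_{z\in[B]}f(\gamma_zv)
\]
has norm at most $1/K$ on functions of mean zero. Here $B$ is even, does not depend on $t$, and satisfies $K\le B\le K^{O(1)}$.

Let $X=[B]^q$ and $M=|X|$. By Theorems~\ref{t_GP} and~\ref{t_SS}, there are edge-disjoint $r$-regular $(K,\eta)$-partition expanders $H_1,\dots,H_q$ on $X$. We find them by exhaustive search.

The vertex set of $G$ is $V=W\times X$. Define $\pi_i:V\to W$ by $\pi_i(v,x)=\gamma_{x_i}v$. Join $(v,x)$ to $(v',x')$ if, for some $i$, the pair $xx'$ is an edge of $H_i$ and $\pi_i(v,x)=\pi_i(v',x')$. Every fiber $\pi_i^{-1}(w)$ projects bijectively onto $X$. Hence $G$ is simple and $qr$-regular, and it is an edge-disjoint union of copies of the graphs $H_i$, one on each fiber.

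The analysis rests on the following estimate. For $v\in W$ and a color $a$, let
\begin{gather*}
m_a(v)=\Pr_x[c(v,x)=a],\qquad m_{a,i}(v,z)=\Pr_x[c(v,x)=a\mid x_i=z],\\
\bar m_{a,i}(v,z)=\min\{m_{a,i}(v,z),\,Lm_a(v)\}.
\end{gather*}

\begin{lemma}\label{l_trunc}
For every coloring and every $v$, \ $\sum_a\E_{i,z}\bigl[m_{a,i}(v,z)-\bar m_{a,i}(v,z)\bigr]\le\eta$.
\end{lemma}

\begin{proof}
Let $x$ be uniform and $Z=c(v,x)$. The coordinates of $x$ are independent, so the mutual informations satisfy $\sum_iI(Z;x_i)\le k$. Write $\theta=m_{a,i}(v,z)/m_a(v)$, omitting the colors with $m_a(v)=0$. Then
\[
I(Z;x_i)=\E_z\sum_am_a(v)\,\theta\log\theta,
\qquad\text{and}\qquad
\theta\log\theta\ge\max\{\theta-L,0\}\log L-1 .
\]
So the sum in the lemma is at most $(k/q+1)/\log L$. For large $K$ we have $\log L\ge(\log k)/8$, and the bound is at most $\eta/2+8/\log k\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_con}]
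We write $\preceq$ for $\preceq_D$ with $D$ bounded in terms of $K$ and $\delta$, and we use (R2) without mention. Norms refer to uniform probability measures. Put
\[
\phi_{a,i}(w)=\E_zm_{a,i}(\gamma_z^{-1}w,z),\qquad
\bar\phi_{a,i}(w)=\E_z\bar m_{a,i}(\gamma_z^{-1}w,z).
\]
Thus $\phi_{a,i}(w)$ is the density of the color $a$ in the fiber $\pi_i^{-1}(w)$. Both quantities depend on at most $BM$ variables. For $y\in V$ put
\[
g_a(y)=S(a,c(y)),\qquad h_a(y)=\E_i\bar\phi_{a,i}(\pi_iy),\qquad \beta_a=\E_vm_a(v).
\]

The expansion of the gadget on one fiber is a true inequality in $M+K^2$ variables. Applying (R1) and averaging over the fibers gives
\[
\nu_G\preceq\eta+\sum_a\E_{i,y}\bigl[\phi_{a,i}(\pi_iy)\,g_a(y)\bigr].
\]
Again by (R1), replacing $\phi$ by $\bar\phi$ costs at most $\sum_a\E_{i,w}[\phi_{a,i}(w)-\bar\phi_{a,i}(w)]$. This is the average over $v$ of the sum in Lemma~\ref{l_trunc}, so it is $\preceq\eta$. Hence $\nu_G\preceq2\eta+\sum_a\E_y[h_ag_a]$. We also have $\E h_a\preceq\beta_a$, \ $0\preceq\E g_a$, and $\sum_a\beta_a\E g_a=\nu$. Therefore
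\begin{equation}\label{e_cov}
\Delta\preceq2\eta+\sum_aC_a,\qquad\text{where } C_a=\Cov_y(h_a,g_a).
\end{equation}

Let $h=h_a-\E h_a$. The identity
\[
\Var(h_a)\,\E[g_a^2]-C_a^2=\tfrac12\E_{y,y'}\bigl(h(y)g_a(y')-h(y')g_a(y)\bigr)^2,
\]
together with $\E[g_a^2]\preceq1$, shows that $C_a^2\preceq\Var(h_a)$.

To bound the variance, let $u_1,\dots,u_q$ be arbitrary real functions on $W$. For $i\ne j$ the coordinates $x_i$ and $x_j$ are independent, so
\[
\Cov(u_i\circ\pi_i,\,u_j\circ\pi_j)=\Cov(Au_i,Au_j)\le K^{-2}\|u_i\|\|u_j\| .
\]
Consequently $\Var(\E_iu_i\circ\pi_i)\le(1/q+K^{-2})\E_i\|u_i\|^2\le(2/q)\E_i\|u_i\|^2$. This is an inequality between quadratic forms, so (R3) gives
\[
\Var(h_a)\preceq(2/q)\E_i\|\bar\phi_{a,i}\|^2 .
\]
We have $0\le\bar\phi_{a,i}\le LA^*m_a$ pointwise. By (R1), (R3) and (R1), in this order,
\[
\|\bar\phi_{a,i}\|^2\preceq L^2\|A^*m_a\|^2\preceq L^2\bigl(\beta_a^2+K^{-2}\|m_a\|^2\bigr)\preceq L^2(\beta_a^2+K^{-2}).
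\]

We have shown that the $2K$ functions $C_a$ and $\beta_a$ satisfy
\[
C_a^2\preceq2q^{-1/2}(\beta_a^2+K^{-2}),\qquad 0\preceq\beta_a,\qquad \sum_a\beta_a\preceq1 .
\]
For real numbers, these inequalities define a compact set on which $\sum_aC_a\le2\sqrt2\,q^{-1/4}<\eta$. By (R4) and~\eqref{e_cov}, the function $\sigma=3\eta-\Delta$ belongs to $\Sigma_D$ for some $D$ independent of $t$. The certificate is $-1=\sigma/\eta+(\Delta-\delta)/\eta$.
\end{proof}

\section{Linear schemes as fake protocols}\label{s_lin}

For the lower bounds we need simultaneous protocols that appear, to a low-level proof, to compute any prescribed function on the edges of a graph.

\begin{definition}[Linear schemes]
Let $p$ be a prime and $G'=(V,E')$ a simple graph. A \emph{linear scheme} on $G'$ over $\F_p$ with $T$ messages consists of:
\begin{itemize}
\item a set of \emph{unknowns}, each ranging over a finite vector space over $\F_p$;
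\item for every vertex $v$, a message $\tau_v\in[T]$ that is a function of at most one unknown;
\item for all $a,b\in[T]$, a value $\Phi(a,b)=\Phi(b,a)\in\F_p$ that is a function of at most one unknown.
\end{itemize}
We require that, for all $u,v\in V$, the value $\xi_{uv}=\Phi(\tau_u,\tau_v)$ is a linear form involving at most three unknowns.

For a linear form $\xi$, let $|\xi|$ be the number of unknowns that it involves. For $F:E'\to\F_p$, let $\xi_F=\sum_eF(e)\xi_e$, and let $V(F)$ be the set of endpoints of the edges in the support of $F$. The scheme is \emph{$s$-expanding} if $|\xi_F|\ge|V(F)|/5$ whenever $|V(F)|\le s$.
\end{definition}

The next lemma is the argument of~\cite{BGIP01,Gri01,Sch08}. We include a proof because our unknowns are vectors.

\begin{lemma}\label{l_GS}
Consider an $s$-expanding scheme with $w=\lfloor s/20\rfloor\ge3$, and any $\beta:E'\to\F_p$. Let $\mathbb K$ be a field that contains a primitive $p$-th root of unity $\omega$. There is a linear space $I$ of $\mathbb K$-valued functions of the unknowns, all of degree at most $w$, such that:
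\begin{enumerate}
\item[(a)] $1\notin I$;
\item[(b)] if $f\in I$ and $\deg f+\deg g\le w$, then $fg\in I$;
\item[(c)] $\one[\xi_e\ne\beta(e)]\in I$ for every $e\in E'$;
\item[(d)] if $\mathbb K=\mathbb C$, \ $2D\le w$ and $\sigma\in\Sigma_D$, then $1+\sigma\notin I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The characters $\omega^\xi$ with $|\xi|\le j$ form a basis of the functions of degree at most $j$. Call $F$ \emph{short} if $|V(F)|\le s/2$. Suppose that $F$ is a sum of two short functions. By expansion, $F$ is short if $|\xi_F|\le2w$, and $F=0$ if $\xi_F=0$.

For forms with $|\xi|,|\xi'|\le w$, write $\xi\sim\xi'$ if $\xi-\xi'=\xi_F$ for a short $F$. By the previous paragraph this $F$ is unique, $\sim$ is an equivalence relation, and the numbers $\theta(\xi,\xi')=\omega^{\sum_eF(e)\beta(e)}$ satisfy
\[
\theta(\xi,\xi'')=\theta(\xi,\xi')\,\theta(\xi',\xi'').
\]
Let $\xi^*$ be a fixed representative of the class of $\xi$. Define a linear map $R$ on the functions of degree at most $w$ by $R\omega^\xi=\theta(\xi,\xi^*)\mathbf e_{\xi^*}$, where the $\mathbf e_{\xi^*}$ are standard basis vectors, one for each class. Let $I=\ker R$. Then (a) is clear.

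Every binomial $\omega^\xi-\theta(\xi,\xi')\omega^{\xi'}$ with $\xi\sim\xi'$ lies in $I$. Conversely, treating each class separately, we can write any $f\in I$ as a combination of such binomials in which both characters occur in $f$. Multiplying one of them by a character of degree at most $w-\deg f$ gives another such binomial, with the same $F$. This proves (b). Part (c) follows from
\[
\one[\xi_e\ne\beta(e)]=\frac1p\sum_{j\in\F_p}\bigl(1-\omega^{-j\beta(e)}\omega^{j\xi_e}\bigr),
\]
since every term is a multiple of a binomial.

For (d), put $\Lambda(f)=\langle Rf,R1\rangle$, with the Hermitian product. Then $\Lambda(1)=1$, and $\Lambda$ vanishes on $I$. If $|\xi|,|\xi'|\le D$, then $\Lambda(\omega^{\xi-\xi'})$ and $\langle R\omega^\xi,R\omega^{\xi'}\rangle$ both equal $\theta(\xi,\xi')$ when $\xi\sim\xi'$, and both vanish otherwise. Hence $\Lambda(|f|^2)=\|Rf\|^2\ge0$ whenever $\deg f\le D$. So $\Lambda(1+\sigma)\ge1$.
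\end{proof}

We now construct two expanding schemes. Call a graph \emph{$(r,s)$-sparse} if every set of $j\le s$ vertices spans at most $rj$ edges.

\begin{lemma}\label{l_sparse}
Let $G'$ be $(r,s)$-sparse, where $r$ is a positive integer, and have maximum degree at most $d$, where $d\ge2$. Then $G'$ has a linear scheme with $p^{O(r+\log d)}$ messages in which $|\xi_F|\ge|V(F)|/2$ whenever $|V(F)|\le s$.
\end{lemma}

\begin{proof}
Choose $\chi:V\to\{0,\dots,d^2\}$ greedily, so that distinct vertices at distance at most $2$ get distinct values. Put $m=2r+2\lceil\log_p(12d^3)\rceil$, and identify the field $\F_{p^m}$ with $\F_p^m$. Every vertex $v$ gets an unknown $z_v\in\F_p^m$ and a constant $\alpha_v\in\F_{p^m}$. Its message is $(\chi(v),\alpha_v,z_v)$, and
\[
\Phi\bigl((\chi,\alpha,z),(\chi',\alpha',z')\bigr)=\langle\alpha^{\chi'},z\rangle+\langle(\alpha')^{\chi},z'\rangle .
\]
There are $(d^2+1)p^{2m}$ messages. The coefficient of $z_u$ in $\xi_F$ is
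\begin{equation}\label{e_coef}
\sum_{v:\,uv\in E'}F(uv)\,\alpha_u^{\chi(v)} .
\end{equation}
It depends only on the edges at $u$, so it is enough to treat functions $F$ with connected support.

Choose the $\alpha_v$ independently and uniformly. For $u\in V(F)$, expression~\eqref{e_coef} is a nonzero polynomial in $\alpha_u$ of degree at most $d^2$. So it vanishes with probability at most $d^2p^{-m}$. For a connected set $U$ of size $j\le s$, let $B_U$ be the event that for some $F$ with $V(F)=U$ it vanishes at more than $j/2$ vertices of $U$. By sparsity there are at most $p^{rj}$ such $F$, so
\[
\Pr[B_U]\le p^{rj}\,2^j\,(d^2p^{-m})^{j/2}\le(6d^2)^{-j}.
\]
Put $x_U=(3d^2)^{-|U|}$. The sum of $x_{U'}$ over the connected sets $U'$ containing a given vertex is at most $\sum_{j\ge1}3^{-j}=1/2$. Hence the product in Lemma~\ref{l_LLL} is at least $2^{-|U|}$, and some choice of the constants avoids all the events $B_U$.
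\end{proof}

The second scheme needs no sparsity. Its additional unknowns belong to the referee.

\begin{lemma}\label{l_all}
Let $G'$ have $N\ge2$ vertices and maximum degree at most $d$, where $d\ge2$. For every positive integer $s$, it has an $s$-expanding scheme with at most $s\cdot p^{O(\sqrt{\log N}+\log d)}$ messages.
\end{lemma}

\begin{proof}
Put $r=\lceil\sqrt{\log N}\,\rceil$, so that $N^{1/r}\le2^r$. Every simple graph is $(r,r)$-sparse. We start from the scheme that Lemma~\ref{l_sparse} gives for these parameters.

Let $Q=s(12d^22^r)^{10}$. We claim that some $h:V\to[Q]$ has the following property:
\begin{equation}\label{e_hash}
\begin{gathered}
|h(U)|\ge0.9|U|\quad\text{whenever $|U|\le s$ and}\\
\text{all components of $G'[U]$ have more than $r$ vertices.}
\end{gathered}
\end{equation}
To count such sets of size $j$, choose the sizes of the components, then a vertex in each, and then the components themselves. This gives at most $2^jN^{j/r}d^{2j}$ sets. For a random $h$, a given set violates~\eqref{e_hash} only if more than $j/10$ of its vertices repeat an earlier value. This has probability at most $2^j(s/Q)^{j/10}$. The total probability of failure is therefore at most $\sum_{j\ge1}3^{-j}<1$, which proves the claim.

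Append $h(v)$ to the message of $v$, and call $(\chi(v),h(v))$ the \emph{tag} of that message. For every unordered pair of tags introduce an unknown $y\in\F_p$, and add it to $\Phi$ on the messages that carry these tags. The number of messages has been multiplied by $Q$, as allowed.

Let $|V(F)|\le s$. Split $V(F)$ into the union $U$ of those components of the support of $F$ that have more than $r$ vertices, and the rest $U'$. Lemma~\ref{l_sparse}, applied to each small component, shows that $\xi_F$ involves at least $|U'|/2$ of the unknowns $z_u$.

By~\eqref{e_hash}, at least $2|h(U)|-|U|\ge0.8|U|$ vertices of $U$ share their value of $h$ with no other vertex of $U$. So at least $0.8|U|-|U'|$ of them share it with no other vertex of $V(F)$. Let $u$ be such a vertex, and let $uv$ be in the support of $F$. Any edge of the support with the same pair of tags must contain $u$. Its other end is then a neighbor of $u$ with the same value of $\chi$ as $v$, so it is $v$. Hence the unknown $y$ of the edge $uv$ does not cancel in $\xi_F$.

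An edge serves at most two vertices $u$, so $\xi_F$ involves at least $(0.8|U|-|U'|)/2$ of the unknowns $y$. Altogether $|\xi_F|\ge|U'|/2$ and $|\xi_F|\ge0.4|U|$. Thus $|V(F)|\le4.5\,|\xi_F|$.
\end{proof}

\section{Partition expanders vs.\ certificates}\label{s_low}

We can now state the main results. In both, $G$ is an arbitrary graph on $N$ vertices whose maximum degree is at most $d$, where $2\le d\le(1-\delta)N$. The constant $C$ depends only on $\delta$.

\begin{theorem}\label{t_deg}
If $\log K\ge C\sqrt{d\log d}$, then every $(K,\delta)$-certificate for $G$ has level greater than
\[
\frac{(1-\delta)N}{640\sqrt d}-4 .
\]
\end{theorem}

\begin{theorem}\label{t_col}
If $\log K\ge C(\sqrt{\log N}+\log d)$, then every $(K,\delta)$-certificate for $G$ has level greater than $K^{1/4}/40-4$.
\end{theorem}

The hypothesis of Theorem~\ref{t_deg} holds when $d$ is at most a small constant times $k^2/\log k$. Together with Theorem~\ref{t_con}, this gives the threshold.

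\begin{corollary}
There is $C'=C'(\delta)$ such that the following holds for every sufficiently large $K$. Some explicit infinite family of graphs of degree at most $C'k^2/\log k$ has $(K,\delta)$-certificates of bounded level. Every infinite family of graphs of maximum degree at most $k^2/(C'\log k)$ requires level linear in $N$.
\end{corollary}

The proof of Theorem~\ref{t_deg} uses one fixed test $S$. So it applies even if a separate certificate is allowed for each test.

Put $\eps=(1-\delta)/4$, and fix a prime $p$ with $1/\eps\le p\le2/\eps$. We first turn a linear scheme into a fake distinguisher. The scheme will pretend to compute an inner product on the edges, while a low-level proof shows that it cannot do so on random pairs.

\begin{lemma}\label{l_red}
Let $c_0:V\to[K_0]$ be a coloring and $S_0$ a test that accepts the colors of at most an $\eps$ fraction of $V^2$. Let $G'$ be a simple graph on $V$ such that every edge of $G$ is a loop, is accepted by $S_0$, or belongs to $G'$. Suppose that $G'$ has an $s$-expanding scheme over $\F_p$ with $T$ messages. If $K\ge4pK_0T^3/\eps^2$, then every $(K,\delta)$-certificate for $G$ has level greater than $s/40-4$.
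\end{lemma}

\begin{proof}
Let $P=p^m$ be the least power of $p$ with $P\ge(2T/\eps)^2$. Then $K_0PT\le K$. If $N\le P$, we can give all vertices different colors and accept exactly the edges. This yields $\Delta\ge1-d/N\ge\delta$, so there is no certificate at all. Otherwise, fix $\rho:V\to\F_p^m$ that takes each value at most $2N/P$ times.

Suppose that a certificate has level $D\le s/40-4$. Substitute
\[
c(v)=(c_0(v),\rho(v),\tau_v).
\]
Let $S$ accept a pair of colors $(c_0,\rho,a)$, $(c_0',\rho',b)$ if
\[
S_0(c_0,c_0')=1,\qquad\text{or}\qquad\rho=\rho',\qquad\text{or}\qquad\Phi(a,b)=\langle\rho,\rho'\rangle .
\]
Set the remaining entries of $S$ to $0$. Every variable has become a function of at most one unknown.

Let $I$ be given by Lemma~\ref{l_GS} over $\mathbb C$, with $\beta(uv)=\langle\rho(u),\rho(v)\rangle$. The function $1-\nu_G$ is a linear combination of the indicators in part (c). So it belongs to $I$ and has degree at most $3$.

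Next we bound $\nu$. By (R1),
\[
\nu\preceq_3\eps+\frac2P+Y,\qquad\text{where }Y=\E_{(u,v)\in V^2}\one\bigl[\xi_{uv}=\langle\rho(u),\rho(v)\rangle\bigr].
\]
For a message $a$, let $x_a$ be the vector $(\one[\tau_v=a])_{v\in V}$. For $j\in\F_p\setminus\{0\}$, let $M_j$ be the matrix with entries $\omega^{-j\langle\rho(u),\rho(v)\rangle}$. Then
\[
Y=\frac1p+\frac1{pN^2}\sum_{j\ne0}\ \sum_{a,b\in[T]}\mathrm{Re}\bigl(\omega^{j\Phi(a,b)}x_a^{\mathsf T}M_jx_b\bigr).
\]
The matrix $M_j$ is obtained from a $P\times P$ Fourier matrix, of norm $\sqrt P$, by repeating each row and each column at most $2N/P$ times. So $\|M_j\|\le2N/\sqrt P$. Hence, for all complex vectors $x,x'$ and the Euclidean norm,
\[
\mathrm{Re}(x^{\mathsf T}M_jx')\le\frac N{\sqrt P}\bigl(\|x\|^2+\|x'\|^2\bigr).
\]
Apply (R3) to the real and imaginary parts of $x=\omega^{j\Phi(a,b)}x_a$ and $x'=x_b$, whose entries have degree at most $2$. Since $\|x\|=\|x_a\|$ and $\sum_a\|x_a\|^2=N$, we get
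\[
Y\preceq_2\frac1p+\frac{2T}{\sqrt P}\le2\eps .
\]
As $2/P\le\eps$, the function $\sigma=4\eps-\nu$ belongs to $\Sigma_3$.

Now $\Delta-\delta=\sigma-(1-\nu_G)$, so the certificate becomes
\[
1+\sigma_0+\sigma_1\sigma=\sigma_1\cdot(1-\nu_G).
\]
We have $2(D+3)\le\lfloor s/20\rfloor$. The right side lies in $I$ by Lemma~\ref{l_GS}(b). The left side does not, by Lemma~\ref{l_GS}(d). This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_col}]
Take $K_0=1$ and $S_0=0$, and let $G'$ be the simple graph underlying $G$. Lemma~\ref{l_all} with $s=\lceil K^{1/4}\rceil$ gives a scheme with $T\le K^{1/4}\,2^{O(\sqrt{\log N}+\log d)}$. For large $C$ we have $4pT^3/\eps^2\le K$, and Lemma~\ref{l_red} applies.
\end{proof}

For Theorem~\ref{t_deg} we split the edges into two parts. Those in small dense subgraphs are recognized by a genuine protocol. The others carry a linear scheme.

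\begin{lemma}\label{l_cover}
Let $q$ be a positive integer, and let $\mathcal U$ be a family of subsets of $V$, each of size at most $\eps N/(2q)$. Suppose that every vertex lies in at most $q$ of them. Then there are a coloring $c_0$ with $2^{O(q\log(2q))}$ colors and a test $S_0$ that accepts every pair lying in a common member of $\mathcal U$, and accepts at most an $\eps$ fraction of all pairs.
\end{lemma}

\begin{proof}
Let $Q=\lceil2q^2/\eps\rceil$, and choose $h:\mathcal U\to[Q]$ at random. Color $v$ by the set $\{h(U):v\in U\in\mathcal U\}$. There are at most $(Q+1)^q$ colors. Let $S_0$ accept two colors if they intersect. At most an $\eps/2$ fraction of the pairs lie in a common member of $\mathcal U$. Every other pair is accepted with probability at most $q^2/Q\le\eps/2$. So some choice of $h$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_deg}]
Put
\[
r=\lceil\sqrt{d\log d}\,\rceil,\qquad q=\lceil d/r\rceil,\qquad s=\eps N/(2q).
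\]
Start with the simple graph underlying $G$. As long as some set $U$ of size at most $s$ spans more than $r|U|$ remaining edges, take a minimal such set, add it to a family $\mathcal U$, and delete the edges inside it. By minimality, every vertex of $U$ loses more than $r$ edges in this step. So every vertex lies in at most $q$ members of $\mathcal U$.

Lemma~\ref{l_cover} gives $c_0$ and $S_0$ that accept all deleted edges, with
\[
\log K_0=O(q\log(2q))=O(\sqrt{d\log d}).
\]
The remaining graph $G'$ is $(r,s)$-sparse. By Lemma~\ref{l_sparse} it has an $s$-expanding scheme with
\[
\log T=O(r+\log d)=O(\sqrt{d\log d}).
\]
For large $C$, Lemma~\ref{l_red} applies. Since $q\le2\sqrt d$, we have $s/40\ge(1-\delta)N/(640\sqrt d)$.
\end{proof}

Lemma~\ref{l_cover} also rules out the zig-zag product, regardless of how it is analyzed. Suppose that the small factor has degree $d_0$, so that the product has degree $d=d_0^2$. The edges of the product that pass through one edge of the large factor span at most $2d_0$ vertices, and every vertex lies in at most $d_0$ of these sets. Hence, if $N\ge4d/\eps$, the product is not a $(K,\delta)$-partition expander once $\log K\ge C\sqrt d\log d$.

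\section{Certificates in communication complexity}\label{s_cc}

Gavinsky and Pudl\'ak used random partition expanders with $K=2^{n/2}$ to separate simultaneous messages from simultaneous two-way communication, with an $\Omega(n)$ lower bound. The earlier explicit separation of~\cite{BJKS02} gives $\Omega(\sqrt n)$. By Theorem~\ref{t_col}, a partition expander on $2^n$ vertices of degree $n^{O(1)}$ cannot be certified beyond $k=O(\sqrt n)$ at level $2^{o(k)}$. The same phenomenon occurs in an older problem.

\begin{definition}[Three-party simultaneous protocols]
Let $f:\{0,1\}^n\times\{0,1\}^\ell\times\{0,1\}^\ell\to\{0,1\}$, with $\ell\ge1$. On input $(x,i,j)$, Alice sends $A(x,i)\in[K]$ and Bob sends $B(x,j)\in[K]$. On receiving messages $a$ and $b$, the referee outputs $S(i,j,a,b)\in\{0,1\}$. The protocol computes $f$ if all the functions
\[
g_{x,i,j}=S\bigl(i,j,A(x,i),B(x,j)\bigr)-f(x,i,j)
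\]
vanish. We regard the values of $A$, $B$ and $S$ as variables.

An \emph{SoS refutation of level $D$} is an identity $-1=\sigma+\sum t_{x,i,j}\,g_{x,i,j}$ with $\sigma\in\Sigma_D$ and $\deg t_{x,i,j}\le2D$.

A \emph{polynomial calculus refutation of level $D$} over a field is a sequence of functions of degree at most $D$ that ends with $1$. Each of them must be some $g_{x,i,j}$, a linear combination of earlier ones, or an earlier one multiplied by a function of a single variable.
\end{definition}

A refutation is a proof that $f$ needs messages of more than $k=\log K$ bits. For $\ell=\lceil\log n\rceil$, counting shows that almost all functions need more than $n/3$ bits. An explicit function that needs $\omega(n/\log\log n)$ bits would give a superlinear lower bound for circuits of logarithmic depth, by Valiant's depth reduction~\cite{Val77,NW93}.

\begin{theorem}\label{t_nof}
There is an absolute constant $C$ such that the following holds for every $f$. If $\log K\ge C(\sqrt n+\ell)$, then every SoS refutation, and every polynomial calculus refutation over any field, has level greater than $\sqrt K/40-4$.
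\end{theorem}

\begin{proof}
Let $G'$ be the bipartite graph whose vertices are the views $(x,i)$ of Alice and the views $(x,j)$ of Bob. It has one edge $e$ for every input $(x,i,j)$, and we put $\beta(e)=f(x,i,j)$. The graph has $2^{n+\ell+1}$ vertices and degree $2^\ell$.

Choose $p\in\{2,3\}$ different from the characteristic of the field, and extend the field to contain a primitive $p$-th root of unity. For SoS, use $\mathbb C$. For large $C$, Lemma~\ref{l_all} with $s=\lceil\sqrt K\rceil$ gives an $s$-expanding scheme with at most $K$ messages. Substitute its messages for $A$ and $B$, and put $S(i,j,a,b)=\one[\Phi(a,b)=1]$, with $S=0$ on unused messages.

Suppose that a refutation has level $D\le s/40-4$. Then $w=\lfloor s/20\rfloor\ge2D+7$. Let $I$ be given by Lemma~\ref{l_GS}. After the substitution, $g_{x,i,j}$ has degree at most $3$ and vanishes when $\xi_e=\beta(e)$. So it equals $g_{x,i,j}\cdot\one[\xi_e\ne\beta(e)]$, which lies in $I$ by (b) and (c).

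An SoS refutation now gives $1+\sigma\in I$ by (b), contrary to (d). Every line of a polynomial calculus refutation lies in $I$ by (b) and induction, contrary to (a).
\end{proof}

The term $\sqrt n$ is optimal, because the classical counting argument~\cite{NW93,PRS97,BGKL03} can be carried out in SoS.

\begin{proposition}
Let $t=2^\ell$ and $n=t^2$. View $x$ as a $t\times t$ matrix, and let $f(x,i,j)=x_{ij}$. If $\log K<\sqrt n/2$, then there is an SoS refutation of level $2\sqrt n$.
\end{proposition}

\begin{proof}
For $\pi\in[K]^{2t}$, let $y_{x,\pi}$ be the indicator that the $2t$ messages $A(x,i)$, $B(x,j)$ form the list $\pi$. It has degree at most $2t$, and $\sum_\pi y_{x,\pi}=1$. Therefore
\[
\sum_\pi\Bigl(1-\sum_xy_{x,\pi}\Bigr)^2=K^{2t}-2^n+\sum_\pi\sum_{x\ne x'}y_{x,\pi}y_{x',\pi}.
\]
If $x_{ij}\ne x'_{ij}$, then $y_{x,\pi}y_{x',\pi}=\pm\,y_{x,\pi}y_{x',\pi}\,(g_{x,i,j}-g_{x',i,j})$, since equal messages lead to equal outputs. Substitute this, rearrange, and divide by $2^n-K^{2t}>0$.
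\end{proof}

\section{Discussion}

The problem of constructing good partition expanders remains open, but our results restrict the form of a solution. Eigenvalue bounds and small gadgets lead to degree $\log^2K/\log\log K$. No low-level combination of them leads further, even with gadgets that grow with $N$. A proof for a smaller degree has to use something that SoS lacks, such as linear algebra over finite fields or a counting argument over a large part of the graph. Gaussian elimination decides each of the linear systems in Section~\ref{s_lin}. However, a partition expander has to withstand all tests, and most tests have no algebraic structure.

Our two lower bounds suggest two intermediate goals. One is an explicit family of degree $(\log K)^{2-\Omega(1)}$, even with $K$ growing arbitrarily slowly. The other is an explicit family with $K=N^{\Omega(1)}$ and degree $K^{o(1)}$. We have not determined whether the term $\sqrt{\log N}$ in Theorem~\ref{t_col} is optimal, as the term $\sqrt n$ in Theorem~\ref{t_nof} is.

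It would also be interesting to extend Theorem~\ref{t_nof} to stronger proof systems, such as bounded-depth Frege. Our substitutions are local, so the main missing ingredient is a lower bound for expanding linear systems in those proof systems.

\begin{thebibliography}{BGMW13}

\bibitem[AR23]{AR23}
P.~Austrin and K.~Risse. Sum-of-Squares Lower Bounds for the Minimum Circuit Size Problem. \emph{Computational Complexity Conference}, 2023. arXiv:2311.12994.

\bibitem[AS08]{AS08}
N.~Alon and J.~Spencer. \emph{The Probabilistic Method}. Wiley, 2008.

\bibitem[BGIP01]{BGIP01}
S.~Buss, D.~Grigoriev, R.~Impagliazzo and T.~Pitassi. Linear Gaps between Degrees for the Polynomial Calculus Modulo Distinct Primes. \emph{Journal of Computer and System Sciences 62}, 2001.

\bibitem[BGKL03]{BGKL03}
L.~Babai, A.~G\'al, P.~Kimmel and S.~Lokam. Communication Complexity of Simultaneous Messages. \emph{SIAM Journal on Computing 33}, 2003.

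\bibitem[BGMW13]{BGMW13}
H.~Buhrman, D.~Garc\'ia-Soriano, A.~Matsliah and R.~de~Wolf. The Non-adaptive Query Complexity of Testing $k$-Parities. \emph{Chicago Journal of Theoretical Computer Science}, 2013.

\bibitem[BJKS02]{BJKS02}
Z.~Bar-Yossef, T.~S.~Jayram, R.~Kumar and D.~Sivakumar. Information Theory Methods in Communication Complexity. \emph{Conference on Computational Complexity}, 2002.

\bibitem[DLS24]{DLS24}
P.~Dvo\v r\'ak, B.~Loff and S.~Sherif. A Quantum Pigeonhole Principle and Two Semidefinite Relaxations of Communication Complexity. arXiv:2409.04592, 2024.

\bibitem[GG81]{GG81}
O.~Gabber and Z.~Galil. Explicit Constructions of Linear-Sized Superconcentrators. \emph{Journal of Computer and System Sciences 22}, 1981.

\bibitem[GP14]{GP14}
D.~Gavinsky and P.~Pudl\'ak. Partition Expanders. \emph{Symposium on Theoretical Aspects of Computer Science}, 2014. arXiv:1401.5781.

\bibitem[Gri01]{Gri01}
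D.~Grigoriev. Linear Lower Bound on Degrees of Positivstellensatz Calculus Proofs for the Parity. \emph{Theoretical Computer Science 259}, 2001.

\bibitem[HLW06]{HLW06}
S.~Hoory, N.~Linial and A.~Wigderson. Expander Graphs and Their Applications. \emph{Bulletin of the AMS 43}, 2006.

\bibitem[HMMP24]{HMMP24}
J.-T.~Hsieh, T.~McKenzie, S.~Mohanty and P.~Paredes. Explicit Two-Sided Unique-Neighbor Expanders. \emph{Symposium on Theory of Computing}, 2024.

\bibitem[LPRT17]{LPRT17}
M.~Lauria, P.~Pudl\'ak, V.~R\"odl and N.~Thapen. The Complexity of Proving That a Graph Is Ramsey. \emph{Combinatorica 37}, 2017.

\bibitem[NW93]{NW93}
N.~Nisan and A.~Wigderson. Rounds in Communication Complexity Revisited. \emph{SIAM Journal on Computing 22}, 1993.

\bibitem[PRS97]{PRS97}
P.~Pudl\'ak, V.~R\"odl and J.~Sgall. Boolean Circuits, Tensor Ranks, and Communication Complexity. \emph{SIAM Journal on Computing 26}, 1997.

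\bibitem[Raz98]{Raz98}
A.~Razborov. Lower Bounds for the Polynomial Calculus. \emph{Computational Complexity 7}, 1998.

\bibitem[RVW02]{RVW02}
O.~Reingold, S.~Vadhan and A.~Wigderson. Entropy Waves, the Zig-Zag Graph Product, and New Constant-Degree Expanders. \emph{Annals of Mathematics 155}, 2002.

\bibitem[Sch91]{Sch91}
K.~Schm\"udgen. The $K$-Moment Problem for Compact Semi-algebraic Sets. \emph{Mathematische Annalen 289}, 1991.

\bibitem[Sch08]{Sch08}
G.~Schoenebeck. Linear Level Lasserre Lower Bounds for Certain $k$-CSPs. \emph{Symposium on Foundations of Computer Science}, 2008.

\bibitem[SS78]{SS78}
N.~Sauer and J.~Spencer. Edge Disjoint Placement of Graphs. \emph{Journal of Combinatorial Theory B 25}, 1978.

\bibitem[ST13]{ST13}
M.~Sa\u glam and G.~Tardos. On the Communication Complexity of Sparse Set Disjointness and Exists-Equal Problems. \emph{Symposium on Foundations of Computer Science}, 2013.

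\bibitem[Val77]{Val77}
L.~Valiant. Graph-Theoretic Arguments in Low-Level Complexity. \emph{Mathematical Foundations of Computer Science}, 1977.

\end{thebibliography}

\end{document}
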